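\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tor}{Tor}

\begin{document}

\title[Betti tables of powers, one variable at a time]
{Betti tables of powers of ideals,\\ one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_1,\dots,I_s$ be homogeneous ideals in an algebra graded by an abelian
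group, and let $M$ be a finitely generated graded module. Bagheri, Chardin and
H\`a proved that the degrees of the nonzero Betti numbers of
$MI_1^{t_1}\cdots I_s^{t_s}$ eventually form finitely many linear patterns. We
prove their theorem in full generality by one induction on the number of
variables, without monomial orders, initial modules or Stanley decompositions.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of the powers $I^t$ of a homogeneous ideal in a standard graded
algebra agrees with a linear function of $t$ once $t$ is large
\cite{CHT,Ko2,TW}. Regularity only records extremal degrees. Bagheri, Chardin
and H\`a \cite{BCH} described the whole set of degrees in which the $\ell$-th
Betti numbers of the powers are nonzero, allowing several ideals and a grading
by an abelian group. The aim of this paper is to give a short, elementary proof
of their main theorem.

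Let $G$ be an abelian group. Let $S=A[x_1,\dots,x_n]$ be a $G$-graded algebra,
generated by homogeneous elements $x_i$ over a commutative ring
$A\subseteq S_0$. As in \cite{BCH}, we regard $A$ as the $S$-module $S/\mm$,
where $\mm=(x_1,\dots,x_n)$. The $x_i$ may satisfy relations, and their degrees
are subject to no positivity condition. For one ideal, the theorem reads as
follows.

\begin{theorem}[see Theorem \ref{thm.main}]\label{thm.intro}
Let $M$ be a finitely generated graded $S$-module, and let $I$ be generated by
finitely many homogeneous elements, with set of degrees $\Gamma$. Suppose that
$\ell=0$ or that $A$ is Noetherian. Then there are finitely many triples
$(\delta_p,t_p,E_p)$, with $\delta_p\in G$, $t_p\in\NN$ and
$\emptyset\ne E_p\subseteq\Gamma$, such that
\[
\supp\tor^S_\ell(MI^t,A)=\bigcup_p
\big(\delta_p+\underbrace{E_p+\cdots+E_p}_{t-t_p\text{ times}}\big)
\qquad\text{for }t\gg0 .
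\]
Moreover, the differences of consecutive elements of each $E_p$, listed in any
order, are linearly independent.
\end{theorem}

The proof has two steps. The first is standard; it goes back to Kodiyalam
\cite{Ko1} and is also the starting point of \cite{BCH}. The direct sum over
$t$ of the Tor modules is finitely generated over a polynomial ring
$B=A[T_1,\dots,T_r]$, with one variable for each generator of the ideal.

The second step, which carries the difficulty, is to describe the support of a
finitely generated graded $B$-module. In \cite{BCH} one presents the module,
constructs an initial submodule suited to an arbitrary ring $A$, proves that
the support is unchanged, and takes a Stanley decomposition. For each summand
one then forms the binomial ideal that identifies monomials of equal degree,
passes to its initial ideal, and takes a second Stanley decomposition.

We replace all of this by two observations. Since the support of a sum of
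submodules is the union of their supports, only cyclic modules $Bu$ matter.
Next, either the support of $Bu$ visibly has the required form, or there is a
monomial $v$ whose multiples are not needed to reach any degree in it. It makes
no difference whether this is because $v$ kills $u$ or because $v$ can be traded
for another monomial of the same degree. In both cases the support is covered by
the supports of finitely many cyclic modules in one variable fewer, and
induction applies.

Two classical ideas enter here. Trading along a linear relation in order to
remove one generator is the argument of Ginsburg and Spanier \cite{GS} that a
linear set is a finite union of linear sets with independent periods; see
\cite{BHK} for a quantitative version. Sorting the non-multiples of a monomial
according to one bounded exponent is familiar from the inductive proof of
Dickson's lemma. What we add is that, applied to a cyclic module, these are one
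and the same induction step, and that nothing else is needed.

We know of no proof of the full theorem other than that of \cite{BCH}. Bruns and
Conca \cite{BC} and Bruns, Conca and Varbaro \cite{BCV} give simple proofs of
the corresponding statements on regularity, which concern the largest degree in
the support; see \cite{GNP} for recent extensions. Bagheri and Lamei \cite{BL}
use vector partition functions to describe the values of the Betti numbers, for
positive gradings over a field. Presburger arithmetic yields related results for
finely graded families over semigroup rings \cite{DMMOW}. None of these results
is used below.

Section \ref{sec.prel} contains the first step. Section \ref{sec.same} treats
equigenerated ideals as an illustration, and is not needed afterwards. The main
theorem is proved in Section \ref{sec.arb}.

\section{Preliminaries}\label{sec.prel}

In this section we fix notation and prove the one homological fact that we need.
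Monomials always have coefficient $1$, and $0\in\NN$. A statement about
$t\in\NN^s$ holds \emph{for $t\gg0$} if it holds whenever all the $t_i$ are
large enough.

\begin{definition}
Let $H$ be an abelian group. The \emph{support} of an $H$-graded module $N$ is
$\supp N=\{\eta\in H\mid N_\eta\neq0\}$. For a finite family $D$ in $H$, we
write $\langle D\rangle$ for the set of its $\NN$-linear combinations. The
family is \emph{linearly independent} if it satisfies no nontrivial
$\ZZ$-linear relation or, equivalently, if it freely generates the monoid
$\langle D\rangle$. The empty family is linearly independent, and
$\langle\emptyset\rangle=\{0\}$.
\end{definition}

Let $B$ be an $H$-graded polynomial ring over $A$, with homogeneous variables
and with $A$ in degree $0$. Let $N$ be a $B$-module generated by homogeneous
elements $u_1,\dots,u_q$. Each $N_\eta$ is spanned over $A$ by the products
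$wu_k$ of degree $\eta$, where $w$ is a monomial. Therefore
\begin{equation}\label{eq.supp}
\begin{aligned}
\supp N&=\supp(Bu_1)\cup\dots\cup\supp(Bu_q),\\
\supp(Bu_k)&=\{\deg(wu_k)\mid w\text{ a monomial},\ wu_k\ne0\}.
\end{aligned}
\end{equation}

For the rest of the paper, $G$, $A$, $S$ and $\mm$ are as in the introduction,
and $M$ is a finitely generated $G$-graded $S$-module. For $1\le i\le s$, let
$I_i=(f_{i,1},\dots,f_{i,r_i})$, where $f_{i,j}\in S$ is homogeneous of degree
$\gamma_{i,j}$. For $t\in\NN^s$, put $I^t=I_1^{t_1}\cdots I_s^{t_s}$. Let
$e_1,\dots,e_s$ be the standard basis of $\ZZ^s$.

\begin{lemma}\label{lem.finite}
Grade the polynomial ring $B=A[T_{i,j}\mid 1\le i\le s,\ 1\le j\le r_i]$ by
$G\times\ZZ^s$, with $\deg T_{i,j}=(\gamma_{i,j},e_i)$. If $\ell=0$ or $A$ is
Noetherian, then
\[
N=\bigoplus_{t\in\NN^s}\tor^S_\ell(MI^t,A),
\qquad N_{(\eta,t)}=\tor^S_\ell(MI^t,A)_\eta,
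\]
is a finitely generated graded $B$-module.
\end{lemma}

\begin{proof}
Let $R=S[T_{i,j}]$, with $S$ in degrees $G\times\{0\}$. The Rees module
$\MM=\bigoplus_tMI^t$ is a graded $R$-module, on which $T_{i,j}$ acts as
multiplication by $f_{i,j}$ from $MI^t$ to $MI^{t+e_i}$. It is generated by the
generators of $M$, and $N=\tor^S_\ell(\MM,A)$.

If $\ell=0$, then $N=\MM/\mm\MM$ is finitely generated over $R$. If $A$ is
Noetherian, then so are $S$ and $R$. In that case $A$ has a graded resolution
$P_\bullet$ by free $S$-modules of finite rank, and
$N=H_\ell(\MM\otimes_SP_\bullet)$ is a subquotient of a finitely generated
$R$-module, hence finitely generated. In both cases $\mm$ kills $N$, because it
kills the $S$-module $A$. As $R=B+\mm R$, the module $N$ is finitely generated
over $B$.
\end{proof}

\section{Generators of a single degree}\label{sec.same}

When each ideal is generated in one degree, the reduction to cyclic modules
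already settles the question. We recover \cite[Theorem 3.3 (1), (2)]{BCH}.

\begin{proposition}
Suppose that $\gamma_{i,j}=\gamma_i$ for all $i,j$, and that $\ell=0$ or $A$ is
Noetherian. Put $t\cdot\gamma=\sum_it_i\gamma_i$. There are finite sets
$\Lambda'\subseteq\Lambda\subseteq G$ such that $\supp\tor^S_\ell(MI^t,A)$ is
contained in $\Lambda+t\cdot\gamma$ for all $t$, and equals
$\Lambda'+t\cdot\gamma$ for $t\gg0$.
\end{proposition}

\begin{proof}
Take finitely many homogeneous generators of the module $N$ of Lemma
\ref{lem.finite}. Let $u$ be one of them, and write its degree as
$(\delta_u+\tau\cdot\gamma,\tau)$. For each $t$, the submodule $Bu$ contributes
at most the one degree $\delta_u+t\cdot\gamma$ to
$\supp\tor^S_\ell(MI^t,A)$. Suppose that, for some $c\in\NN^s$, all monomials of
$\ZZ^s$-degree $c$ kill $u$. Then so do their multiples, and the contribution is
empty for $t\in\tau+c+\NN^s$. If there is no such $c$, the contribution is
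non-empty for all $t\in\tau+\NN^s$. By \eqref{eq.supp}, we may take $\Lambda$ to
be the set of all $\delta_u$, and $\Lambda'$ the set of those arising from the
second case.
\end{proof}

\section{Generators of arbitrary degrees}\label{sec.arb}

We turn to the general case. The following statement is
\cite[Theorem 4.3]{BCH}, and its proof is where the simplification takes place.

\begin{theorem}\label{thm.support}
Let $A$ be any commutative ring, and let $B=A[T_1,\dots,T_r]$ be a polynomial
ring graded by an abelian group $H$, with $A$ in degree $0$ and $\deg T_j=d_j$.
The support of a finitely generated graded $B$-module is a finite union of sets
$\theta+\langle D\rangle$, where $\theta\in H$ and $D$ is a linearly independent
subfamily of $(d_1,\dots,d_r)$.
\end{theorem}

\begin{proof}
We use induction on $r$. By \eqref{eq.supp}, we may assume that the module is
$Bu$, with $u$ homogeneous and nonzero. If no monomial kills $u$ and
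$d_1,\dots,d_r$ are linearly independent, then
$\supp(Bu)=\deg u+\langle d_1,\dots,d_r\rangle$ and we are done. This covers the
case $r=0$.

Otherwise, we claim that there is a monomial $v=T_1^{a_1}\cdots T_r^{a_r}$ with
the following property:
\begin{itemize}
\item[$(*)$] every $\eta\in\supp(Bu)$ is the degree of a nonzero element $wu$,
where $w$ is a monomial not divisible by $v$.
\end{itemize}
If some monomial kills $u$, take it for $v$. If none does, then the $d_j$ are
linearly dependent, so there are distinct monomials $v$ and $v'$ of the same
degree. Name them so that some variable $T_k$ has a larger exponent in $v$ than
in $v'$. Given $\eta\in\supp(Bu)$, choose a monomial $w$ with $\deg(wu)=\eta$ in
which the exponent of $T_k$ is least. Then $wu\neq0$, and $v$ does not divide
$w$, since otherwise $wv'/v$ would be a better choice. This proves the claim.

If $v$ does not divide $w$, then some $T_j$ has exponent $c<a_j$ in $w$. Thus
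$w\in B_jT_j^c$, where $B_j$ is the polynomial ring over $A$ in the variables
other than $T_j$. Since $B_jT_j^cu\subseteq Bu$, property $(*)$ gives
\begin{equation}\label{eq.step}
\supp(Bu)=\bigcup_{j=1}^r\ \bigcup_{0\le c<a_j}\supp\big(B_jT_j^cu\big).
\end{equation}
Each $B_jT_j^cu$ is a cyclic graded module over a polynomial ring in $r-1$
variables, so the induction hypothesis applies to it.
\end{proof}

It remains to read off the degrees with a given second component $t$. For a
tuple $E=(\nu_1,\dots,\nu_q)$ in $G$ and $\cc\in\NN^q$, set
\[
|E|=q,\quad |\cc|=\sum_jc_j,\quad \cc\cdot E=\sum_jc_j\nu_j,\quad
\Delta E=(\nu_2-\nu_1,\dots,\nu_q-\nu_{q-1}).
\]
A vertical bar between tuples denotes concatenation. We can now prove
\cite[Theorem 4.6]{BCH}.

\begin{theorem}\label{thm.main}
Let $S$, $M$ and $I_1,\dots,I_s$ be as in Section \ref{sec.prel}, and put
$\Gamma_i=\{\gamma_{i,1},\dots,\gamma_{i,r_i}\}$. Let $\ell\ge0$, and suppose
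that $\ell=0$ or that $A$ is Noetherian. Then there exist $m\ge0$ and, for
$1\le p\le m$ and $1\le i\le s$, elements $\delta_p\in G$, integers
$t_{p,i}\geq0$ and non-empty tuples $E_{p,i}$ of elements of $\Gamma_i$ such
that:
\begin{enumerate}
\item $\Delta E_{p,1}|\cdots|\Delta E_{p,s}$ is linearly independent for each
$p$;
\item if $t_i\ge\max_pt_{p,i}$ for all $i$, then
\begin{multline}\label{eq.main}
\supp\tor^S_\ell(MI_1^{t_1}\cdots I_s^{t_s},A)\\
=\bigcup_{p=1}^m\Big\{\delta_p+\sum_{i=1}^s\cc_i\cdot E_{p,i}\ \Big|\
\cc_i\in\NN^{|E_{p,i}|},\ |\cc_i|=t_i-t_{p,i}\Big\}.
\end{multline}
\end{enumerate}
When $m=0$, so that there is no maximum to take, {\rm(2)} means that the Tor
module vanishes for $t\gg0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm.support}, with $H=G\times\ZZ^s$, to the module $N$ of
Lemma \ref{lem.finite}. We obtain finitely many pieces
$\theta_p+\langle D_p\rangle$ whose union is $\supp N\subseteq G\times\NN^s$.
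Write $\theta_p=(\delta_p,t_{p,1},\dots,t_{p,s})$, and let $E_{p,i}$ list the
$\nu\in\Gamma_i$ for which $(\nu,e_i)$ belongs to $D_p$. The elements of the
$p$-th piece are
\[
\Big(\delta_p+\sum_i\cc_i\cdot E_{p,i},\ \ t_{p,1}+|\cc_1|,\ \dots,\
t_{p,s}+|\cc_s|\Big),\qquad \cc_i\in\NN^{|E_{p,i}|}.
\]
Hence \eqref{eq.main} holds for every $t\in\NN^s$, although some tuples may be
empty at this stage.

For (1), fix $p$ and write $E_{p,i}=(\nu_{i,1},\nu_{i,2},\dots)$. A relation
$\sum a_{i,j}(\nu_{i,j+1}-\nu_{i,j})=0$ in $G$ gives the relation
\[
\sum a_{i,j}\big((\nu_{i,j+1},e_i)-(\nu_{i,j},e_i)\big)=0
\]
among the members of $D_p$. Its coefficients $-a_{i,1}$, $a_{i,1}-a_{i,2}$,
$a_{i,2}-a_{i,3},\dots$ must vanish, so all $a_{i,j}$ are zero.

Finally, we remove the empty tuples. Choose $b\in\NN$ larger than all the
$t_{p,i}$. If $E_{p,i}$ is empty, the $p$-th piece contributes only when
$t_i=t_{p,i}$. After all such pieces are discarded, \eqref{eq.main} therefore
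still holds when $t_1,\dots,t_s\ge b$. If no piece is left, we are done.
Otherwise, let $\theta+\langle D\rangle$ be a remaining piece, and for each $i$
pick $d_i\in D$ with second component $e_i$. Add to the list the redundant piece
\[
\theta+b(d_1+\dots+d_s)+\langle D\rangle\ \subseteq\ \theta+\langle D\rangle .
\]
The union is unchanged, and now $\max_pt_{p,i}\ge b$ for every $i$. This proves
(2).
\end{proof}

\begin{example}
Let $M=S=k[x,y]$ be standard graded over a field $k$, and take $s=1$ and
$\ell=0$. Then $N=\bigoplus_tI^t/\mm I^t=Bu$, where $u$ is the class of $1$. We
illustrate the two ways of finding $v$.

(a) Let $I=(x^2,xy^2,y^4)$, so that $T_1,T_2,T_3$ have degrees $(2,1)$, $(3,1)$,
$(4,1)$. Give $x$ and $y$ the weights $2$ and $1$. A product of $t$ generators
has weight $4t$, while every monomial in $\mm I^t$ has larger weight. So no
monomial kills $u$. We take $v=T_2^2$ and $v'=T_1T_3$, and \eqref{eq.step}
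produces the modules $k[T_1,T_3]u$ and $k[T_1,T_3]T_2u$. Thus, for $t\geq1$,
\[
\supp\tor_0^S(I^t,k)=\{2t,2t+2,\dots,4t\}\cup\{2t+1,2t+3,\dots,4t-1\}.
\]

(b) Let $I=(x^3,xy,y^4)$, with degrees $(3,1)$, $(2,1)$, $(4,1)$. Since
$x^3y^4=xy^2(xy)^2\in\mm I^2$, the monomial $v=T_1T_3$ kills $u$, and
\eqref{eq.step} produces $k[T_2,T_3]u$ and $k[T_1,T_2]u$. Giving $(x,y)$ the
weights $(3,1)$ and $(1,2)$ in turn shows, as in (a), that no monomial in either
pair of variables kills $u$. Thus
\[
\supp\tor_0^S(I^t,k)=\{2t,2t+2,\dots,4t\}\cup\{2t,2t+1,\dots,3t\}.
\]
The two pieces overlap. The theorem allows this, which is why a covering such as
\eqref{eq.step} can take the place of a direct sum decomposition.
\end{example}

\end{document}
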